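\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb{Z}}
\newcommand\SL{\operatorname{SL}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\St{\operatorname{St}}
\newcommand\Out{\operatorname{Out}}
\newcommand\diag{\operatorname{diag}}
\newcommand\FF{\mathfrak{F}}
\newcommand\NN{\mathcal{N}}
\newcommand\RR{\mathcal{R}}
\newcommand\ncl[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\begin{document}
\title[Relations of bounded depth]{Finite presentability of kernels and relations of bounded depth in arithmetic groups}
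\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $Q$ be $\SL_n(\Z)$ with $n\geq 4$, or $\Sp_{2g}(\Z)$ with $g\geq 3$. Consider an exact sequence
\begin{equation}\label{ext}
1\to N\to \Gamma\to Q\to 1
\end{equation}
in which $\Gamma$ is finitely presented and $N$ is finitely generated. We want to decide whether $N$ is finitely presented. The construction of Rips~\cite{rips} shows that it need not be.

Write $N=F/R$ with $F$ free of finite rank, chosen so that every automorphism of $N$ lifts to an automorphism of $F$ (Lemma~\ref{nielsen}). Call a subset of $R$ \emph{bounded} if it lies in the normal closure of a finite subset of $R$. Thus $N$ is finitely presented exactly when $R$ is bounded. An automorphism $\tau$ of $F$ preserving $R$ is \emph{tame} if $\bigcup_{j\in\Z}\tau^j(E)$ is bounded whenever $E$ is. This is a property of the induced outer automorphism of $N$ (Lemma~\ref{intrinsic}).

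Fix $t\in\Gamma$ mapping to the elementary matrix $x_{12}(1)$ in the linear case, and to the transvection along a primitive vector in the symplectic case. Our main result says that finite presentability of $N$ can be tested on this one element.

\begin{theorem}\label{main}
The group $N$ is finitely presented if and only if conjugation by $t$ is tame.
\end{theorem}

\begin{corollary}\label{complex}
Suppose that $\langle N,t\rangle$ acts without inversions on a simply connected simplicial complex. Assume that the stabilizer of each vertex and each edge has a central element outside $N$, and that no stabilizer of a triangle is contained in $N$. Then $N$ is finitely presented.
\end{corollary}

Unlike the usual criterion~\cite{brown}, the corollary has no finiteness hypothesis on the stabilizers or on the quotient complex.

The closest earlier result is homological. Gaifullin~\cite{g1,g2} observed that a finitely generated $\Z[\Sp_{2g}(\Z)]$-module is finitely generated over $\Z$ if all transvections satisfy one monic polynomial with constant term $\pm1$. According to~\cite{g2}, Harman found this independently. Gaifullin used it to prove finite generation of homology groups of Torelli groups, and the hypothesis of Corollary~\ref{complex} is modelled on his use of Dehn twists which centralize stabilizers. Theorem~\ref{main} is an analogue of that observation for presentations in place of homology.

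The scope of the paper should be stated plainly. It proves a general criterion and the theorem on arithmetic groups behind it. It falls short of settling a named conjecture: the verification of the criterion for particular groups $N$ is not taken up here.

\subsection{Formulation of the main steps}
The homological statement follows from bounded generation of $Q$, because $Q$ acts on homology. On $R$, however, only a free group lying over $Q$ acts. Two words for the same element of $Q$ act in ways which differ by further relations of $N$, and these relations have to be controlled as well. We therefore need a form of bounded generation which takes the relations of $Q$ into account.

Let $G$ be a group with a finite set of generators, and let $\FF$ be the free group on them. For $u\in\FF$ let $|u|$ be the number of syllables of $u$, that is, the least number of powers of generators with product $u$. A \emph{relation} is an element of $\ker(\FF\to G)$. For a set $\RR$ of relations let $\NN(\RR,L)$ be the subgroup of $\FF$ \emph{generated} by the elements
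\[
u\rho u^{-1},\qquad \rho\in\RR,\quad |u|\leq L.
\]

\begin{defi}\label{depth}
The group $G$ has bounded depth if there are an integer $L$ and a finite set $\RR$ of relations such that
\begin{enumerate}
\item[(A)] every element of $G$ is represented by a word $u$ with $|u|\leq L$;
\item[(B)] $\NN(\RR,L)$ is the whole kernel of $\FF\to G$.
\end{enumerate}
\end{defi}

Theorem~\ref{main} rests on two propositions.

\begin{proposition}\label{one}
The group $Q$, generated by the root elements $x_\alpha=x_\alpha(1)$, has bounded depth.
\end{proposition}

\begin{proposition}\label{two}
Let $G$ have bounded depth. Let $\FF$ act on $F$, preserving $R$, so that each generator is tame and $\FF\to\Out(N)$ factors through $G$. Then the $\FF$-orbit of a bounded subset of $R$ is bounded.
\end{proposition}

The theorem is deduced in Section~\ref{presentations}. Section~\ref{germs} contains a second application of Proposition~\ref{one}.

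\subsection{On the proofs}
Proposition~\ref{two} is formal. Condition (A) for $Q$ is the theorem of Carter and Keller~\cite{ck} and Tavgen'~\cite{tavgen}, so the work lies in condition (B). We choose words with few syllables for the elements of a ball in $Q$, multiplicatively modulo $\NN(\RR,L)$, and we double the radius in two steps. The first step enlarges the ball at the cost of more syllables. The second step brings the number of syllables back down.

Besides bounded generation we use the following results.
\begin{enumerate}
\item[(C)] For every commutative ring $A$, the kernel of the map from the Steinberg group $\St(\Phi,A)$ to the group of matrices is central. Here $\Phi$ is the root system of $Q$. This is due to van der Kallen~\cite{vdk} and Lavrenov~\cite{lav}.
\item[(D)] The Dehn function of $Q$ is quadratic (Leuzinger and Young~\cite{ly}). In such a group there is a number $k$ such that every sufficiently long loop in the Cayley graph can be partitioned into at most $k$ loops of at most half its length (Papasoglu~\cite{pap}).
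\item[(M)] The word length of $q\in Q$ is comparable to $\log\|q\|$, up to multiplicative and additive constants (Lubotzky, Mozes and Raghunathan~\cite{lmr}).
\item[(P)] Each invertible residue class modulo $m$ contains a prime of size polynomial in $m$ (Linnik~\cite{linnik}).
\end{enumerate}

The use of two auxiliary primes and a large power of a $2\times2$ matrix in the second step goes back to~\cite{bms,ck}; see also~\cite{nica}. The new point is that this calculation can be lifted to $\FF$, although the power lies far outside the ball. The passage from (C) to a uniform bound is in the spirit of Carter, Keller and Paige~\cite{morris}, and a similar step occurs in~\cite{perm}.

\subsection{Notation and conventions}
We write $x_\alpha(a)=x_\alpha^a$ in $\FF$ as well as in $Q$. The \emph{length} of a word is its number of letters, and $B(r)$ is the ball of radius $r$ about $1$ in $Q$ for this length. We fix $L_1$ such that every element of $Q$ is represented by a word with at most $L_1$ syllables. Normal closures are written $\ncl{\ \cdot\ }$.

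\section{Steinberg relations}\label{steinberg}

\begin{lemma}\label{poly}
Let $U$ be generated by $y_1,\dots,y_m$, and put $U_i=\langle y_i,\dots,y_m\rangle$. Suppose that each $U_{i+1}$ is normal in $U_i$ with infinite cyclic quotient. Then $U$ has bounded depth.
\end{lemma}

\begin{proof}
Every element has a unique normal form $y_1^{a_1}\cdots y_m^{a_m}$, which gives (A). We prove (B) by induction on $m$. To the relations for $U_2$ add those of the form $y_j^{\delta}y_1^{\epsilon}=y_1^{\epsilon}w$, one for each $j\geq2$ and $\delta,\epsilon=\pm1$, where $w$ is a word in $y_2,\dots,y_m$. Let $\NN=\NN(\RR,L)$ with $L$ large. It suffices to show that the cosets $\NN v$, with $v$ a normal form, are permuted by right multiplication by the generators and their inverses.

Conjugation by $y_1^a$ adds at most one syllable to a conjugator. So, by induction, $\NN y_1^av'$ is the coset of a normal form for every word $v'$ in $y_2,\dots,y_m$. It remains to consider $\NN vy_1^{\epsilon}$. Move $y_1^{\epsilon}$ to the left one letter at a time. Each move uses a relation conjugated by an initial segment of $v$, which has at most $m$ syllables. We arrive at a coset $\NN y_1^av'$ of the kind just treated.
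\end{proof}

From now until the end of Section~\ref{balls}, $\FF$ is the free group on the $x_\alpha$.

\begin{lemma}\label{central}
There is a finite set $\RR_0$ of relations of $Q$ with the following property. For every $\ell$ there is an $L$ such that $\NN(\RR_0,L)$ contains
\begin{enumerate}
\item all Steinberg commutator relations, with arbitrary integer parameters;
\item all commutators $[w,k]$, where $k$ is a relation and $|w|,|k|\leq\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two roots which are not opposite lie in a common positive system. Apply Lemma~\ref{poly} to each of the corresponding unipotent groups, with the roots ordered by height. This gives $\RR_0$ and (1).

For (2) we may fix the sequences of roots which occur in $w$ and $k$, as there are finitely many possibilities. Let $A$ be the ring generated by indeterminate exponents for $w$ and $k$, subject to the equations which say that the matrix of $k$ is the identity. The group $\St(\Phi,A)$ is a free product of copies of $(A,+)$ modulo the commutator relations. By (C), in this free product $[w,k]$ is a finite product of conjugates of commutator relations and their inverses. Specialize along a homomorphism $A\to\Z$. The conjugators have a number of syllables bounded independently of the specialization, so (2) follows from (1).
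\end{proof}

\subsection{Calculating with words of few syllables}\label{rules}
Given $\ell$, take $L$ as in the lemma and any finite set of relations $\RR\supseteq\RR_0$. Write $u\equiv v$ if $uv^{-1}\in\NN(\RR,L)$. This is an equivalence relation on $\FF$, and it is invariant under all right multiplications. Moreover
\[
(wu)(wv)^{-1}=[w,uv^{-1}]\cdot uv^{-1}.
\]
Hence, as long as all words have at most $\ell/2$ syllables:
\begin{itemize}
\item $\equiv$ is compatible with products and inverses;
\item the Steinberg relations hold modulo $\equiv$;
\item relations of $Q$ are central modulo $\equiv$.
\end{itemize}
There is no limit on the number of steps in such a calculation. In particular, inductions of any length are allowed.

Whenever these rules are used below, the number of syllables is bounded in terms of $Q$ alone, independently of $\ell$, $L$ and $\RR$. We take $\ell$ to be more than twice this bound. A \emph{lift} of $q\in Q$ is a word for $q$ with a number of syllables bounded in this way. For $h\in Q$, the expression $hwh^{-1}$ is formed with any lift of $h$; by centrality the choice does not matter.

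\section{Two parabolic subgroups}\label{parabolic}
Let $\SL_3(\Z)\subseteq Q$ be the subgroup belonging to the roots $\epsilon_i-\epsilon_j$ with $i,j\leq3$. Embed $\SL_2(\Z)$ in its upper left corner. Put
\[
U^-=\{x_{31}(a)x_{32}(b)\},\qquad U^+=\{x_{13}(a)x_{23}(b)\}.
\]
Elements of $U^{\pm}$ are always lifted by the displayed words. These lifts are multiplicative modulo $\equiv$.

\begin{lemma}\label{equiv}
For $\gamma\in\SL_2(\Z)$ and $u\in U^{\pm}$, conjugation by $\gamma$ takes the lift of $u$ to the lift of $\gamma u\gamma^{-1}$, modulo $\equiv$.
\end{lemma}

\begin{proof}
The elements $\gamma$ for which this holds for all $u$ form a subgroup. By the Steinberg relations, it contains $x_{12}$ and $x_{21}$.
\end{proof}

Fix an integer $m\neq0$. Let $\Delta_0(m)\subseteq\SL_2(\Z)$ be the group of matrices $\gamma=\mat{x}{my}{z}{w}$, and put $\gamma'=\mat{x}{y}{mz}{w}$. The map $\gamma\mapsto\gamma'$ is a homomorphism. So is $\gamma\mapsto x\bmod m$; call its kernel $\Delta_1(m)$. For $\gamma\in\Delta_1(m)$, with $x=1+me$, set
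\[
h=\begin{pmatrix}x&my&0\\ z&w&0\\ e&y&1\end{pmatrix},\qquad
M=\begin{pmatrix}m&0&-1\\0&1&0\\1&0&0\end{pmatrix}.
\]
The matrix $h$ fixes the covector $(1,0,-m)$. The first two columns of $M$ are a basis of the kernel of this covector, and $h$ acts in that basis by $\gamma'$. Therefore
\begin{equation}\label{twop}
M^{-1}\,\gamma\,u^-\,M=\gamma'\,u^+
\end{equation}
with $u^{\pm}\in U^{\pm}$ and $h=\gamma u^-$. The entries of $u^{\pm}$ are polynomials in $e,y,z,w,m$. The map $\gamma\mapsto h$ is a homomorphism, since $h$ is the only element of $\gamma U^-$ which fixes the covector.

For a lift $\tilde\gamma$ of $\gamma\in\Delta_1(m)$, define a lift of $\gamma'$ by
\[
\theta(\tilde\gamma)=M^{-1}\,\tilde\gamma\,u^-\,M\,(u^+)^{-1}.
\]
It has at most $|\tilde\gamma|+2L_1+4$ syllables.

\begin{lemma}\label{theta}
We have $\theta(\tilde\gamma_1\tilde\gamma_2)\equiv\theta(\tilde\gamma_1)\theta(\tilde\gamma_2)$. If $k$ is a lift of $1$, then $\theta(k\tilde\gamma)\equiv k\,\theta(\tilde\gamma)$.
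\end{lemma}

\begin{proof}
Let $u_i^{\pm}$ belong to $\gamma_i$, and let $u^{\pm}$ belong to $\gamma_1\gamma_2$. Lemma~\ref{equiv} gives
\[
\tilde\gamma_1u_1^-\,\tilde\gamma_2u_2^-\equiv\tilde\gamma_1\tilde\gamma_2\,u^-,\qquad
\theta(\tilde\gamma_1)u_1^+\,\theta(\tilde\gamma_2)u_2^+\equiv\theta(\tilde\gamma_1)\theta(\tilde\gamma_2)\,u^+.
\]
Conjugate the first congruence by $M^{-1}$ and compare it with the second. The last assertion follows from the centrality of $k$.
\end{proof}

\section{Sections over balls}\label{balls}
An \emph{$r$-section of width $w$} assigns to each $q\in B(r)$ a word $s(q)$ for $q$ with at most $w$ syllables, so that $s(x_\alpha)\equiv x_\alpha$ and
\[
s(q_1q_2)\equiv s(q_1)s(q_2)\qquad\text{whenever } q_1,\ q_2,\ q_1q_2\in B(r).
\]
In the next two lemmas, $\ell$ is understood to be large in terms of $Q$, $C$ and the width of the given section. It does not depend on $r$.

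\begin{lemma}\label{extend}
For every integer $C\geq1$ there is an $r_0$ such that, for $r\geq r_0$, an $r$-section of width $w$ gives a $Cr$-section of width $Cw$.
\end{lemma}

\begin{lemma}\label{compress}
There are integers $C\geq 2$ and $w_0$, depending only on $Q$, such that a $Cr$-section with $r\geq1$ gives a $2r$-section of width $w_0$.
\end{lemma}

\subsection{Proof of Proposition~\ref{one} assuming the lemmas}
Take $C$ and $w_0\geq L_1$ from Lemma~\ref{compress}, and then $r_0$ from Lemma~\ref{extend}. Choose $\ell$ large enough for both lemmas with widths up to $Cw_0$, and choose $L\geq L_1$ by Lemma~\ref{central}.

Pick words with at most $L_1$ syllables for the finitely many elements of $B(r_0)$. Add finitely many relations to $\RR_0$ so that these words form an $r_0$-section. This defines $\RR$. Applying the two lemmas alternately, we get $r$-sections of width $w_0$ for arbitrarily large $r$, with the same $\RR$ and $L$.

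Now let $v$ be any relation, and take an $r$-section $s$ with $r$ at least the length of $v$. Let $v_i$ be the initial segment of $v$ of length $i$, and let $q_i$ be its image in $Q$. If $v_{i+1}=v_ix$, then $s(q_{i+1})\equiv s(q_i)x$. Since $\equiv$ is right invariant on all of $\FF$, induction gives $v_i\equiv s(q_i)$. Hence $v\equiv s(1)\equiv1$, which is (B). \qed

\subsection{Proof of Lemma~\ref{extend}}
Apply the partition in (D) a number of times depending only on $C$. By van Kampen's lemma we obtain constants $K\geq 3C$ and $r_0\geq2$ with the following property. For $r\geq r_0$, each relation of length at most $3Cr$ is equal in $\FF$ to a product of at most $K$ words $uvu^{-1}$, where $v$ is a relation of length at most $r$ and $u$ has length at most $Kr$.

Consider strings of letters, not necessarily reduced, of length at most $K(2K+1)r$. Cut such a string $v$ into a bounded number of pieces of length at most $r$, and let $S(v)$ be the product of the values of $s$ on the pieces. Two cuttings have a common refinement, and every substring of a piece represents an element of $B(r)$. So $S(v)$ is well defined modulo $\equiv$, and it is multiplicative.

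Deleting a pair $xx^{-1}$ does not change $S(v)$, since we may cut so that the pair lies inside one piece. Thus $S(v)$ depends only on the reduced form of $v$. Also $S(v)\equiv1$ for relations of length at most $r$. By the first paragraph, $S(v)\equiv1$ for relations of length at most $3Cr$.

For $q\in B(Cr)$, apply $S$ to a shortest word for $q$, cut into at most $C$ pieces. This is the required section. \qed

\subsection{Proof of Lemma~\ref{compress}}
Let $s$ be a $Cr$-section, and fix $q\in B(2r)$. Call an integer, vector or matrix \emph{small} if its entries are at most $e^{cr}$ in absolute value. Here $c$ depends only on $Q$ and on the step of the construction below. There are finitely many steps. So by (M) we may choose $C$ such that all small elements which occur, and their partial products, lie in $B(Cr)$. Then $s$ is multiplicative on them. By induction on $|a|$,
\begin{equation}\label{root}
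s(x_\alpha(a))\equiv x_\alpha(a)\qquad\text{for small }a.
\end{equation}

Call a small element $\gamma$ \emph{short} if $s(\gamma)$ is congruent to a word whose number of syllables is bounded independently of $C$ and of the width of $s$. We must show that $q$ is short. Indeed, replacing each $s(q)$ by a congruent word preserves the conditions on a section.

Bounded products of short elements and their inverses are short, and so are conjugates of short elements by small ones. By \eqref{root}, bounded products of small root elements are short. In particular, a small matrix in $\SL_2(\Z)$ with an entry $\pm1$ is short.

\subsubsection{Two arithmetic remarks}
\begin{enumerate}
\item[(a)] Let $x\in\Z^j$ with $j\geq2$ and $d\in\Z$ be small, and suppose that $\gcd(x,d)=1$. Then $x+dv$ is primitive for some small $v$. To see this we may assume $d\neq0$, and then arrange $x_2\neq0$. Now add to $x_1$ the product of $d$ and all the primes which divide $x_2$ but not $x_1$.
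\item[(b)] Let $a$ and $b\neq0$ be small and coprime. Then there is a small prime $p\equiv3\pmod4$ with $p\equiv\pm a\pmod b$. This follows from (P). The choice of sign is needed when $4$ divides $b$.
\end{enumerate}

\subsubsection{Reduction to $\SL_2(\Z)$}
Suppose $q\in\SL_j(\Z)$ with $j\geq3$. By (a), small row operations make the first $j-1$ entries of the last column coprime. Further small operations make the last entry $1$, and then clear the last column and row. Thus $q$ is reduced to $\SL_{j-1}(\Z)$ by boundedly many small root elements.

Suppose $q\in\Sp_{2j}(\Z)$ with $j\geq2$, and let $(x,y)\in\Z^j\oplus\Z^j$ be its last column. The operations $x\mapsto x+Sy$ and $y\mapsto y+Sx$, for small symmetric $S$, are bounded products of small root elements. If $y_0$ is primitive, choose a small $\phi$ with $\phi\cdot y_0=1$. Then
\[
S=v\phi^T+\phi v^T-(v\cdot y_0)\phi\phi^T
\]
satisfies $Sy_0=v$, for any given $v$. By (a) we can therefore make $x$ primitive. We can then make $y$ the last basis vector, and finally make $x=0$. The stabilizer of the resulting vector is the product of $\Sp_{2j-2}(\Z)$ and a unipotent group. So we reach $\Sp_2(\Z)$.

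This subgroup belongs to a long root, and we need the $\SL_2(\Z)$ of Section~\ref{parabolic}. Let $q=\mat abcd\in\Sp_2(\Z)$. If $b=0$, then $q$ is short. Otherwise multiply $q$ by $\mat01{-1}0$ acting on the second symplectic plane. The upper blocks of the product in $\Sp_4(\Z)$ are $\diag(a,0)$ and $\diag(b,1)$. Right multiplication by $\mat10S1$, with $S=\mat{s_1}{s_2}{s_2}{s_3}$, changes the upper left block into
\[
A=\begin{pmatrix}a+bs_1&bs_2\\ s_2&s_3\end{pmatrix},\qquad \det A=(a+bs_1)s_3-bs_2^2.
\]
By (b), choose $s_1$ with $a+bs_1=\pm p$. One of $\pm b$ is a nonzero square modulo $p$, so there are small $s_2,s_3$ with $\det A=\pm1$. Our matrix is now the product of a lower block unipotent, $\diag(A,A^{-T})$, and an upper block unipotent, all of them small. The middle factor lies in the required $\SL_2(\Z)$ after multiplication by a fixed matrix, if necessary.

\subsubsection{Two primes}
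We may now assume that $q=\mat abcd\in\SL_2(\Z)$, with $a\neq0$. Elementary operations change $b$ and $c$ independently by multiples of $a$. By (b) we can arrange $b=\eta p$, where $\eta=\pm1$ and $p\equiv3\pmod4$ is a small prime.

Next choose a small prime $p_1\equiv\eta c\pmod a$ which is $-1$ modulo each prime factor $\lambda$ of $(p-1)/2$. These conditions are compatible: if $\lambda$ divides $a$, then $bc\equiv-1$ and $p\equiv1$ give $\eta c\equiv-1\pmod\lambda$. Arrange $c=\eta p_1$.

The number $(p-1)/2$ is odd, so it is coprime to $p_1-1$. Choose $\nu\geq0$ with $\nu\equiv1\pmod{(p-1)/2}$ and $\nu\equiv0\pmod{p_1-1}$. Then
\begin{equation}\label{power}
a^\nu\equiv\pm a\pmod b,\qquad a^\nu\equiv1\pmod c.
\end{equation}

\subsubsection{The large power}
Put $m=bc$ and $\kappa=\mat am1d\in\Delta_0(m)$, so that $\kappa'=\mat a1md$. These two matrices have the same characteristic polynomial. The pairs $(e_1,\kappa e_1)$ and $(e_2,\kappa'e_2)$ are bases of $\Z^2$, so the matrices are conjugate by a small element of $\GL_2(\Z)$. Extend it to $J\in\SL_3(\Z)$, with $J\kappa J^{-1}=\kappa'$.

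For small $\delta\in\Delta_1(m)$, apply $s$ to \eqref{twop} and use \eqref{root}. This gives
\begin{equation}\label{agree}
\theta(s(\delta))\equiv s(\delta').
\end{equation}
Now let $\tilde\gamma$ be a lift of an arbitrary $\gamma\in\Delta_0(m)$, which need not be small. Each coset of $\Delta_1(m)$ contains a matrix $\mat xmzw$ with entries at most $m$ in absolute value. So we may choose a small $\sigma$ with $\sigma^{-1}\gamma\in\Delta_1(m)$, and define a lift of $\gamma'$ by
\[
\Theta(\tilde\gamma)=s(\sigma')\,\theta\bigl(s(\sigma)^{-1}\tilde\gamma\bigr).
\]
By \eqref{agree} and Lemma~\ref{theta}, its class does not depend on $\sigma$. Using the representative $\kappa\sigma$ for $\kappa\gamma$, we find
\begin{equation}\label{step}
\Theta(s(\kappa)\tilde\gamma)\equiv s(\kappa')\,\Theta(\tilde\gamma).
\end{equation}

We claim that, for every $j\geq0$,
\begin{equation}\label{claim}
\Theta(\tilde\gamma)\equiv J\tilde\gamma J^{-1}\qquad\text{for every lift $\tilde\gamma$ of }\kappa^j.
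\end{equation}
Changing the lift multiplies both sides by the same central word. So it suffices to check \eqref{claim} for one lift. For $j=0$ take the empty word. Suppose the claim holds for $j$, and take a lift $\tilde\gamma$ of $\kappa^j$ with at most $L_1$ syllables. Since $s(\kappa')\equiv Js(\kappa)J^{-1}$, equation \eqref{step} proves the claim for the lift $s(\kappa)\tilde\gamma$ of $\kappa^{j+1}$. A fresh lift is chosen at each step, so the number of syllables stays bounded throughout this induction.

The upper left entry of $\kappa^\nu$ is $a^\nu$ modulo $m$. Choose a small $\sigma=\mat xmzw$ with $x\equiv a^\nu\pmod m$, and a lift $v$ of $\sigma^{-1}\kappa^\nu$ with $|v|\leq L_1$. Apply \eqref{claim} to $s(\sigma)v$:
\[
s(\sigma)\equiv J^{-1}\,s(\sigma')\,\theta(v)\,J\,v^{-1}.
\]
The matrix $\sigma'$ has an entry $1$, so it is short. All other factors on the right have a number of syllables bounded in terms of $L_1$. Therefore $\sigma$ is short.

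By \eqref{power}, $\sigma$ lies in $\Delta_1(c)$. Equation \eqref{twop}, with $c$ in place of $m$, shows that $\mat xb{cz}w$ is short. Since $x\equiv\pm a\pmod b$, a column operation gives a short matrix with first row $(\pm a,b)$. If the sign is negative, multiply by $-1\in\SL_2(\Z)$ and conjugate by $\diag(1,-1,-1)$. We obtain a short matrix with first row $(a,b)$. It differs from $q$ by a small root element, so $q$ is short. \qed

\section{Finite presentations}\label{presentations}

\subsection{Proof of Proposition~\ref{two}}
Take $\RR$ and $L$ as in Definition~\ref{depth}, with $\RR$ closed under inversion. Each $\rho\in\RR$ induces an inner automorphism of $N$. Since $F$ is finitely generated, there is a finite set $D\subseteq R$ such that every $\rho\in\RR$ agrees with an inner automorphism of $F$ modulo $\ncl{D}$. Then $u\rho u^{-1}$ agrees with an inner automorphism modulo $\ncl{uD}$.

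Let $E\subseteq R$ be bounded, and put
\[
P=\ncl{\,u(D\cup E):\ |u|\leq L\,}.
\]
Tameness of the generators, used $L$ times, shows that $P$ is bounded. Each $u\rho u^{-1}$ with $|u|\leq L$ agrees with an inner automorphism modulo $P$, and therefore maps $P$ into itself. By (B), the whole kernel of $\FF\to G$ preserves $P$. By (A), every element of $\FF$ has the form $ku$, with $k$ in this kernel and $|u|\leq L$. Hence $\FF E\subseteq P$. \qed

\subsection{Proof of Theorem~\ref{main}}
If $N$ is finitely presented, every subset of $R$ is bounded. Conversely, suppose $t$ is tame. By Lemma~\ref{intrinsic}, so is every element of $\Gamma$ whose image in $Q$ is conjugate to that of $t^{\pm1}$. This covers all $x_\alpha$ in the linear case, and all transvections $T_v^{\pm1}$ with $v$ primitive in the symplectic case.

A short root element of $\Sp_{2g}(\Z)$, or its inverse, is a product $T_{v+w}T_v^{-1}T_w^{-1}$ of three commuting transvections. The group $\Z^3$ has bounded depth by Lemma~\ref{poly}. So this product is tame by Proposition~\ref{two}.

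Choose an element of $\Gamma$ over each $x_\alpha$, and lift its action on $N$ to $F$. We obtain an action of $\FF$ on $F$ with tame generators, and $\FF\to\Out(N)$ factors through $Q$. By Lemma~\ref{orbit}, $R$ is the normal closure of the $\FF$-orbit of a finite set. Propositions~\ref{one} and~\ref{two} show that $R$ is bounded. \qed

\subsection{Proof of Corollary~\ref{complex}}
Put $H=\langle N,t\rangle$, so that $H/N=\Z$. For a group $B$ mapping to $H$, write $B^0$ for the preimage of $N$. By Lemma~\ref{intrinsic}, it is enough to express $H$ as a filtered colimit of groups $B$ with $B^0$ finitely presented.

Let $Y$ be the $1$-skeleton of the complex, and let $\hat H$ be the fundamental group of the graph of groups on $H\backslash Y$. Then $\hat H\to H$ is onto with kernel $\pi_1(Y)$. This kernel is normally generated by the boundaries $k_\Delta$ of the triangles $\Delta$. An element of $H-N$ fixing $\Delta$ has a lift $z_\Delta\in\hat H$ which commutes with $k_\Delta$.

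The group $\hat H$ is a filtered colimit of fundamental groups $\hat B$ of finite graphs of finitely presented groups, which map to the vertex and edge stabilizers. By hypothesis, we can arrange that each of these finitely presented groups $A$ has a central element $z\notin A^0$. Then $A^0$ embeds with finite index in $A/\langle z\rangle$, so it is finitely presented. Each $A$ has image of finite index in $\Z$. Hence $\hat B^0$ is the fundamental group of a \emph{finite} graph of copies of the groups $A^0$, and it is finitely presented.

Finally, $H$ is the filtered colimit of the quotients $B$ of the groups $\hat B$ by finitely many of the $k_\Delta$. Here we take $\hat B$ large enough that these $k_\Delta$ and $z_\Delta$ are defined and commute in it. The conjugacy class of $k_\Delta$ in $\hat B$ is then a finite union of $\hat B^0$-classes. So $B^0$ is finitely presented. \qed

\section{Germs of homeomorphisms}\label{germs}
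Let $o$ be a point of a topological space $X$. A germ at $o$ of a homeomorphism fixing $o$ is \emph{stable} if it has a representative which maps arbitrarily small open neighborhoods of $o$ onto themselves.

\begin{proposition}
Let $Q$ act by germs of homeomorphisms fixing $o$. Suppose that the germ of $x_{12}(1)$, or of one transvection along a primitive vector, is stable. Then the germs are induced by an action of $Q$ on arbitrarily small open neighborhoods of $o$.
\end{proposition}

\begin{proof}
We prove the conclusion for any group of bounded depth whose generators are stable. Applied to $\Z^3$, it shows that short root elements are stable. It then applies to $Q$ by Proposition~\ref{one}.

Represent each generator on an invariant open neighborhood, and extend it by the identity to a bijection of $X$. Thus $\FF$ acts on the set $X$. Let $U$ be an open neighborhood of $o$, contained in all the chosen ones, on which the elements of $\RR$ act trivially. By stability there is an open $V\ni o$ with $uV\subseteq U$ whenever $|u|\leq L$.

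Each $u\rho u^{-1}$ with $|u|\leq L$ fixes $V$ pointwise. By (B), so does every relation. By (A), the invariant set $W=\FF V$ is then contained in $U$. It follows that $W$ is open and that $\FF$ acts on it by homeomorphisms. The relations form a normal subgroup, so they act trivially on all of $W$.
\end{proof}

We used rank at least three in both (C) and (D), whereas bounded generation already holds in rank two.

\begin{question}
Do $\SL_3(\Z)$ and $\Sp_4(\Z)$ have bounded depth?
\end{question}

\appendix
\section{Generalities on presentations}

\begin{lemma}\label{nielsen}
A finitely generated group $N$ is a quotient of a free group $F$ of finite rank such that every automorphism of $N$ lifts to an automorphism of $F$.
\end{lemma}

\begin{proof}
Let $s$ be a generating $d$-tuple. Send a basis of the free group of rank $2d$ to $(s,1)$. For an automorphism $\phi$, Nielsen moves give
\[
(s,1)\to(s,\phi s)\to(1,\phi s)\to(\phi s,1).\qedhere
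\]
\end{proof}

\begin{lemma}\label{intrinsic}
Let $\tau$ be an automorphism of $F$ preserving $R$, and put $H=N\rtimes_\tau\Z$. The following are equivalent.
\begin{enumerate}
\item $\tau$ is tame.
\item For every finitely presented group $B$ mapping to $H$, the map $B^0\to N$ factors through a finitely presented group. Here $B^0$ is the preimage of $N$.
\end{enumerate}
In particular, tameness depends only on the conjugacy class of $\tau^{\pm1}$ in $\Out(N)$.
\end{lemma}

\begin{proof}
For finite $E\subseteq R$ put $H_E=(F\rtimes_\tau\Z)/\ncl{E}$. These groups are finitely presented, their colimit is $H$, and
\[
H_E^0=F/\ncl{\tau^jE:\ j\in\Z}.
\]
Any $B$ as in (2) maps to $H$ through some $H_E$. So (1) implies (2).

Conversely, suppose $H_E^0\to N$ factors through a finitely presented group $A$. The map $A\to N$ lifts to $F/\ncl{E'}$ for some finite $E'\subseteq R$. After enlarging $E'$, the composite
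\[
F\to H_E^0\to A\to F/\ncl{E'}
\]
is the natural projection. Hence $\tau^jE\subseteq\ncl{E'}$ for all $j$.
\end{proof}

The last lemma is a variant of known facts on equivariant presentations; compare~\cite{kp}.

\begin{lemma}\label{orbit}
In \eqref{ext}, lift $\FF\to Q$ to a map $\FF\to\Gamma$. Lift the resulting action on $N$ to an action on $F$. Then $R$ is the normal closure of the $\FF$-orbit of a finite set.
\end{lemma}

\begin{proof}
The map $F\rtimes\FF\to\Gamma$ is onto. Let $\rho_1,\dots,\rho_m$ normally generate $\ker(\FF\to Q)$. Choose $f_i\in F$ such that $z_i=f_i^{-1}\rho_i$ maps to $1\in\Gamma$. Since $\Gamma$ is finitely presented, the kernel of $F\rtimes\FF\to\Gamma$ is normally generated by the $z_i$ and a finite set $E\subseteq R$. Add to $E$ the commutators of the $z_i$ with a basis of $F$.

Put $R'=\ncl{\FF E}$ and $\bar F=F/R'$. Let $Z$ be the normal closure of the $z_i$ in $\bar F\rtimes\FF$. It centralizes $\bar F$, so $C=Z\cap\bar F=R/R'$ is central in $Z$. The quotient $Z/C=\ker(\FF\to Q)$ is free. We therefore get an exact sequence of $\Z[Q]$-modules
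\[
0\to C\to Z^{\mathrm{ab}}\to\ker(\FF\to Q)^{\mathrm{ab}}\to0.
\]
The middle term is generated by the $z_i$. The last term is finitely presented, because $Q$ is of type $FP_3$~\cite{bs}. Hence $C$ is a finitely generated module, and we add representatives of its generators to $E$.
\end{proof}

\end{document}
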